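\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\orb}{\pi_1^{orb}(C_g)}
\DeclareMathOperator{\DEF}{def}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{K\"ahler groups of deficiency at least two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kotschick's theorem that the K\"ahler groups of deficiency at least two are the orbifold
fundamental groups of curves of genus at least two. The main step is to show that the deficiency of a group is at most
the number of generators of any non-trivial normal subgroup, whether finite or infinite.
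\end{abstract}

\maketitle

\section{Introduction}

For a finitely presentable group $\Gamma$, let $\DEF(\Gamma)$ denote its deficiency, the largest value of $a-b$ for
which $\Gamma$ can be presented with $a$ generators and $b$ relators. Green--Lazarsfeld~\cite{GL} and Gromov~\cite{G}
discovered that a compact K\"ahler manifold has one-dimensional Albanese image whenever the deficiency of its
fundamental group exceeds one. The groups that occur were later determined exactly:

\begin{thm}{\rm (Kotschick~\cite[Theorems~2 and~5]{K})}\label{t:main}
Let $\Gamma$ be a group with $\DEF(\Gamma)\geq 2$. There is a compact K\"ahler manifold $X$ with $\pi_1(X)\cong\Gamma$
if and only if $\Gamma$ is isomorphic to an orbifold group $\orb$ of genus $g\geq 2$.

For every such $X$, one can take $C_g$ to be the Albanese image, marked with the multiplicities of the Albanese fibers,
and the Albanese map then induces the isomorphism. Moreover, $\DEF(\Gamma)=2g-1$, and if there are $k$ multiple fibers,
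then the smallest number of relators in a finite presentation of $\Gamma$ is $\max\{k,1\}$.
\end{thm}

The proof in~\cite{K}, which is the only one known to us, has three main steps. First, the Albanese image is shown to be
a curve by an argument of Catanese~\cite{CatFew}, which combines the isotropic subspace theorem with the countability
of the set of fibrations. This yields a surjection $\Gamma\longrightarrow\orb$ with finitely generated kernel $K$.
Second, $K$ is shown to be finite, using the $\ell^2$-Morse inequality and the vanishing theorem of L\"uck~\cite{L} and
Gaboriau~\cite{Gab}. The case needed has a short proof due to Bourdon, Martin and Valette~\cite{BMV}. Third, a
non-trivial finite $K$ is excluded by an argument of Hillman~\cite{H}, which uses the solution of Fenchel's
conjecture~\cite{BN}, the virtual splitting of central extensions of surface groups, and cohomology modulo a prime.

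In this paper the second and third steps are replaced by a single inequality.

\begin{thm}\label{t:normal}
If a finitely presentable group $\Gamma$ has a non-trivial normal subgroup $K$ that is generated, as a group, by $d$
elements, then $\DEF(\Gamma)\leq d$.
\end{thm}

When $\DEF(\Gamma)\geq 2$, passing to cyclic coverings makes the deficiency arbitrarily large without changing the
kernel $K$, so that $K$ has to be trivial.

To prove Theorem~\ref{t:normal} we observe that if $K$ has exactly one fixed point in some action of $\Gamma$, then
$\Gamma$ fixes this point too. We apply this to affine actions on a subspace of $\ell^2(\Gamma)$. Restricting cocycles
to a normal subgroup and passing to cyclic coverings are the ideas behind the proof of L\"uck's theorem in~\cite{BMV},
which is the closest precursor of our argument. What we add is the choice of the subspace: we work in the orthogonal
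complement of the $K$-invariant functions. With these coefficients it makes no difference whether $K$ is finite or
infinite, and the third step disappears. Neither $\ell^2$-Betti numbers nor any theorem about them is needed. All that
remains of $\ell^2$-theory is Lemma~\ref{l:MvN}, which follows from polar decomposition and Parseval's identity.

We also shorten the first step. In place of the isotropic subspace theorem and the countability argument, we write down
one linear map from $H^1(X;\R)$ to $H^2(X;\R)$ and check that it is injective. Finally, the count of relators, for
which~\cite{K} quotes the ranks of Fuchsian groups from~\cite{PRZ}, is obtained by linear algebra in the plane.

Sections~\ref{s:orb} and~\ref{s:ell} contain known facts about orbifold groups and about $\ell^2(\Gamma)$, all with
proofs. Section~\ref{s:bounds} contains the two arguments just described, and in Section~\ref{s:main} we deduce
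Theorem~\ref{t:main}. Beyond textbook material we quote only Serre's construction of free actions of finite groups,
and this only for the existence statement. All manifolds are assumed to be connected.

\section{Orbifold groups and fibrations over curves}\label{s:orb}

Let $C_g$ be a smooth compact curve of genus $g\geq 1$, with $k\geq 0$ marked points $p_j$ of multiplicities
$m_j\geq 2$. Its orbifold group is obtained from the fundamental group of $C_g\setminus\{p_1,\ldots,p_k\}$ by killing
the $m_j$-th power of a small loop $z_j$ around each $p_j$. Thus
\begin{equation}\label{eq:pres}
\orb=\Big\langle x_1,y_1,\ldots,x_g,y_g,z_1,\ldots,z_k\ \Big\vert\ \prod_{i=1}^g[x_i,y_i]\prod_{j=1}^k z_j,\
z_1^{m_1},\ldots,z_k^{m_k}\Big\rangle\ .
\end{equation}
This group has first Betti number $2g$ and surjects onto $\Z$.

Given a surjective holomorphic map $f\colon X\longrightarrow C_g$ from a compact complex manifold, the multiplicity
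$m(p)$ of the fiber over $p$ is the greatest common divisor of the coefficients of the divisor $f^*p$. We mark the
points with $m(p)\geq 2$. The following lemma is standard; cf.~\cite{CatF}.

\begin{lem}\label{l:fib}
If $f$ has connected fibers, then it induces a surjection $\pi_1(X)\longrightarrow\orb$ whose kernel is the image $K$
of the fundamental group of a regular fiber $F$. In particular, the kernel is finitely generated.
\end{lem}
\begin{proof}
Let $C^\circ\subset C_g$ be the complement of the finite set of critical values, and let $X^\circ=f^{-1}(C^\circ)$.
By Ehresmann's theorem $X^\circ\longrightarrow C^\circ$ is a fiber bundle, so that
$$
\pi_1(F)\longrightarrow\pi_1(X^\circ)\longrightarrow\pi_1(C^\circ)\longrightarrow 1
$$
is exact. By general position, $\pi_1(X)$ is the quotient of $\pi_1(X^\circ)$ by the normal closure of the meridians of
the irreducible components of the deleted fibers. Hence $K$ is normal, and $\pi_1(X)/K$ is the quotient of
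$\pi_1(C^\circ)$ by the normal closure of the images of these meridians. If a component has coefficient $\mu$ in
$f^*p$, then its meridian maps to a conjugate of the $\mu$-th power of a small loop around $p$. Killing all these powers
is the same as killing the $m(p)$-th power.
\end{proof}

The next lemma is used only for the existence statement and the count of relators in Theorem~\ref{t:main}. Both of its
assertions are known, see~\cite[Section~2]{K} and~\cite{PRZ}. We derive them from one dihedral representation, by the
usual diagonal quotient construction and by a count of cocycles in the manner of Weil~\cite{W}.

\begin{lem}\label{l:orb}
The group~\eqref{eq:pres} is the fundamental group of a smooth complex projective variety, and it cannot be generated by
fewer than $2g+k-1$ elements.
\end{lem}
\begin{proof}
Send $z_j$ to the rotation of $\R^2$ through $2\pi/m_j$, send $x_1$ to the rotation through $-\pi\sum_j 1/m_j$, send
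$y_1$ to a reflection, and send the other generators to the identity. Then $[x_1,y_1]$ goes to the rotation through
$-2\pi\sum_j 1/m_j$. We thus obtain a homomorphism $\rho\colon\orb\longrightarrow O(2)$ with finite image $G$, such
that $\rho(z_j)$ has order exactly $m_j$.

By the Riemann existence theorem, $\rho$ defines a connected Galois covering $C'\longrightarrow C_g$ with group $G$,
ramified with index $m_j$ over $p_j$ and unramified elsewhere. Serre~\cite{S} showed that every finite group, and so in
particular $G$, acts freely and algebraically on some simply connected smooth complex projective variety $Y$. The
quotient $X=(C'\times Y)/G$ is smooth and projective. Its projection to $C'/G=C_g$ has connected fibers, and the
regular fibers are copies of $Y$. Since $C'\times Y\longrightarrow X$ is unramified, the fiber over $p_j$ has
multiplicity $m_j$, and all other fibers are regular. Lemma~\ref{l:fib} gives $\pi_1(X)\cong\orb$.

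Now let $Z$ be the vector space of cocycles for $\rho$, that is, of maps $c\colon\orb\longrightarrow\R^2$ for which the
affine maps $\xi\mapsto\rho(\gamma)\xi+c(\gamma)$ define an action. To construct a cocycle, choose a vector for each of
the $2g+k$ generators in~\eqref{eq:pres}. Whatever the choice, $z_j$ acts as a rotation through $2\pi/m_j$ about some
point, and so $z_j^{m_j}$ acts trivially. The one remaining relator imposes two linear equations. Therefore
$\dim Z\geq 2(2g+k-1)$. A cocycle is determined by its values on any generating set, and so $\dim Z\leq 2a$ if there is
a generating set with $a$ elements.
\end{proof}

\section{Background on $\ell^2(\Gamma)$}\label{s:ell}

A countable group $\Gamma$ acts unitarily on $\ell^2(\Gamma)$ by left and by right translations. These two actions
commute. We write them as $\xi\mapsto\gamma\xi$ and $\xi\mapsto\xi\gamma$, so that on the standard basis
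$\gamma\delta_h=\delta_{\gamma h}$ and $\delta_h\gamma=\delta_{h\gamma}$. The following fact goes back to Murray and
von Neumann; cf.~\cite[Ch.~1]{Lbook}. The number $\Vert e\Vert^2$ in the proof is their dimension of $\HH$.

\begin{lem}\label{l:MvN}
Let $\HH\neq 0$ be a closed subspace of $\ell^2(\Gamma)$ invariant under right translations. If there is an injective
bounded linear map $A\colon\HH^a\longrightarrow\HH^n$ commuting with right translations, then $a\leq n$.
\end{lem}
\begin{proof}
Since $A$ is injective, the factor $U$ in its polar decomposition $A=U\vert A\vert$ is an isometric embedding. By the
uniqueness of this decomposition, $U$ commutes with right translations.

Let $e$ be the orthogonal projection of $\delta_1$ to $\HH$. Then $e\gamma$ is the projection of $\delta_\gamma$, and so
$\Vert\xi\Vert^2=\sum_\gamma\vert\langle\xi,e\gamma\rangle\vert^2$ for all $\xi\in\HH$. In particular $e\neq 0$. Let
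$e_i\in\HH^a$ and $f_j\in\HH^n$ be the vectors with $e$ in the $i$-th, respectively $j$-th, place and zeros elsewhere.
Then
$$
a\Vert e\Vert^2=\sum_i\Vert Ue_i\Vert^2
=\sum_{i,j,\gamma}\vert\langle Ue_i,f_j\gamma\rangle\vert^2
=\sum_{i,j,\gamma}\vert\langle e_i\gamma^{-1},U^*f_j\rangle\vert^2
=\sum_j\Vert U^*f_j\Vert^2\leq n\Vert e\Vert^2\ ,
$$
which proves the claim.
\end{proof}

\section{Two upper bounds for the deficiency}\label{s:bounds}

\subsection{Normal subgroups}

The first bound holds for all finitely presentable groups.

\begin{proof}[Proof of Theorem~\ref{t:normal}]
Let $\Gamma=\langle s_1,\ldots,s_a\ \vert\ r_1,\ldots,r_b\rangle$, and let $w_1,\ldots,w_d$ be words in the $s_i$
representing generators of $K$. We have to show that $a\leq b+d$.

Let $\HH\subset\ell^2(\Gamma)$ be the orthogonal complement of the space of functions invariant under left translation
by $K$. It is preserved by right translations and, because $K$ is normal, by left translations. It is non-zero, since it
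contains $\delta_1-\delta_h$ for every $h\in K$. By construction, $0$ is the only vector in $\HH$ that is invariant under
left translation by $K$.

Every $v=(v_1,\ldots,v_a)\in\HH^a$ defines an affine action on $\HH$ of the free group on the $s_i$, by
$s_i*\xi=s_i\xi+v_i$. A word $w$ then acts by
$$
w*\xi=w\xi+c_w(v)\ ,
$$
where $c_w(v)$ is a finite sum of terms $\pm\gamma v_i$, with signs, indices and elements $\gamma\in\Gamma$ depending
only on $w$. Therefore
$$
A=(c_{r_1},\ldots,c_{r_b},c_{w_1},\ldots,c_{w_d})\colon\HH^a\longrightarrow\HH^{b+d}
$$
is a bounded linear map commuting with right translations.

Suppose that $Av=0$. Then the relators act trivially, and so $*$ is an action of $\Gamma$. The generators of $K$, and
hence all elements of $K$, act by their left translations. Thus $0$ is the unique fixed point of $K$. As $K$ is normal,
its fixed point set is preserved by $\Gamma$, and so $v_i=s_i*0=0$ for all $i$. This shows that $A$ is injective, and
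Lemma~\ref{l:MvN} gives $a\leq b+d$.
\end{proof}

\begin{cor}\label{c:trivial}
Suppose that $\DEF(\Gamma)\geq 2$, and that $K$ is a finitely generated normal subgroup such that $\Gamma/K$ surjects
onto $\Z$. Then $K$ is trivial.
\end{cor}
\begin{proof}
Let $K$ be generated by $d\geq 1$ elements. The preimage $\Gamma_d\subset\Gamma$ of $d\Z$ has index $d$ and contains $K$
as a normal subgroup. A presentation of $\Gamma$ with $a$ generators and $b$ relators gives rise to the
Reidemeister--Schreier presentation of $\Gamma_d$, with $d(a-1)+1$ generators and $db$ relators. Hence
$\DEF(\Gamma_d)\geq d(\DEF(\Gamma)-1)+1>d$, and Theorem~\ref{t:normal} applied to $\Gamma_d$ shows that $K$ is trivial.
\end{proof}

\subsection{The Albanese map}

Let $X$ be a compact K\"ahler manifold with fundamental group $\Gamma$, and let $\Omega(X)$ be its space of holomorphic
one-forms. These forms are closed, and $\dim_\R\Omega(X)=b_1(X)$. Wedging with a power of the K\"ahler form and
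integrating shows that, for a holomorphic form $\sigma$ of any degree,
\begin{equation}\label{eq:pos}
\sigma\wedge\bar\sigma\ \text{ is exact only if }\ \sigma=0\ .
\end{equation}

Let $W\subset H^2(X;\R)$ be the span of the cup products of pairs of classes of degree one. These classes are pulled back
from $B\Gamma$, so that $\dim W\leq b_2(\Gamma)$. We can build $B\Gamma$ by attaching cells of dimension $\geq 3$ to the
two-complex $P$ of a presentation realizing the deficiency. Thus $b_2(\Gamma)\leq b_2(P)=b_1(X)-\DEF(\Gamma)$, and we
arrive at the familiar inequality
\begin{equation}\label{eq:Morse}
\DEF(\Gamma)\leq b_1(X)-\dim W\ .
\end{equation}

The next statement is the theorem of Green--Lazarsfeld and Gromov, together with its extension to deficiency one
in~\cite[Proposition~4]{K}. Estimating $\dim W$ by means of Hodge types is a well known way to bound the number of
relators; compare Amor\'os~\cite{A} and Kasparian~\cite{Kas}. The estimate we use does not require distinguishing
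between fibered and non-fibered manifolds.

\begin{prop}\label{p:alb}
If $\DEF(\Gamma)\geq 1$, then the image of the Albanese map $\alpha_X$ is a smooth curve of positive genus, and the
fibers of $\alpha_X$ are connected.
\end{prop}
\begin{proof}
Suppose there are $\omega,\eta\in\Omega(X)$ with $\omega\wedge\eta\neq 0$. We claim that the real-linear map
$$
\Omega(X)\longrightarrow W\ ,\qquad\varphi\longmapsto\big[\operatorname{Re}\big((\omega+\bar\eta)\wedge\varphi\big)\big]
$$
is injective. If $\varphi$ is in the kernel, then the components of types $(2,0)$ and $(1,1)$ in the Hodge decomposition
vanish separately, so that
$$
\omega\wedge\varphi\qquad\text{and}\qquad\bar\eta\wedge\varphi+\eta\wedge\bar\varphi
$$
are both exact. Wedging the second form with $\eta\wedge\bar\varphi$, we see that
$(\eta\wedge\varphi)\wedge\overline{(\eta\wedge\varphi)}$ is exact. By~\eqref{eq:pos} we conclude that
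$\omega\wedge\varphi=\eta\wedge\varphi=0$. Hence $\varphi$ vanishes on the non-empty open set where $\omega$ and $\eta$
are linearly independent, and so $\varphi=0$. This proves the claim. It follows that $\dim W\geq b_1(X)$,
and~\eqref{eq:Morse} gives $\DEF(\Gamma)\leq 0$, contrary to the assumption.

Thus any two holomorphic one-forms have zero wedge product, which means that $\alpha_X$ has rank at most one everywhere.
It is not constant, because $b_1(X)\geq\DEF(\Gamma)>0$. Its image is therefore a curve.

The rest is classical. Let $X\stackrel{f}{\longrightarrow}C\longrightarrow\Alb(X)$ be the Stein factorization of
$\alpha_X$. Here $f$ has connected fibers, and $C$ is a normal, hence smooth, curve. The injection
$f^*\colon\Omega(C)\longrightarrow\Omega(X)$ is onto, since all holomorphic one-forms on $X$ come from $\Alb(X)$. In
particular $C$ has positive genus. By Lemma~\ref{l:fib}, $f$ is surjective on $H_1(-;\Z)$. It therefore identifies the
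period lattices and induces an isomorphism $\Alb(X)\cong\Jac(C)$. Under this isomorphism $\alpha_X$ becomes $f$ followed
by the Abel--Jacobi embedding of $C$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $X$ be a compact K\"ahler manifold whose fundamental group $\Gamma$ has deficiency at least two. By
Proposition~\ref{p:alb} and Lemma~\ref{l:fib}, the Albanese image is a smooth curve $C_g$ with $g\geq 1$, and $\alpha_X$
induces an exact sequence
$$
1\longrightarrow K\longrightarrow\Gamma\longrightarrow\orb\longrightarrow 1
$$
with $K$ finitely generated. Since $\orb$ surjects onto $\Z$, Corollary~\ref{c:trivial} shows that $K$ is trivial. Thus
$\alpha_X$ induces an isomorphism $\Gamma\cong\orb$.

The presentation~\eqref{eq:pres} gives $\DEF(\Gamma)\geq 2g-1$. For any non-zero $\omega\in\Omega(X)$, the class of
$i\omega\wedge\bar\omega$ is a non-zero element of $W$ by~\eqref{eq:pos}, and so~\eqref{eq:Morse} gives the opposite
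inequality. Hence $\DEF(\Gamma)=2g-1$, which forces $g\geq 2$. Conversely, all the groups~\eqref{eq:pres} are K\"ahler
by Lemma~\ref{l:orb}, and for $g\geq 2$ their deficiency is at least $2g-1\geq 3$.

It remains to count relators. If $\Gamma$ is presented with $a$ generators and $b$ relators, then
$a\geq b_1(\Gamma)=2g$, and $a\geq 2g+k-1$ by Lemma~\ref{l:orb}. Consequently
$$
b\geq a-\DEF(\Gamma)=a-2g+1\geq\max\{k,1\}\ .
$$
For $k=0$ this bound is attained by~\eqref{eq:pres}. For $k\geq 1$ it is attained after using the first relator
in~\eqref{eq:pres} to eliminate $z_k$. This finishes the proof of Theorem~\ref{t:main}.\qed

\begin{rem}
A group of deficiency at least two surjects onto $\Z$, and every finite subgroup lies in the kernel. By
Corollary~\ref{c:trivial}, such a group therefore has no non-trivial finite normal subgroup at all. The argument
from~\cite{H} used in~\cite{K} depends on killing a torsion cohomology class in a subgroup of finite index. This can be
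done for surface groups, but, as Hillman and Schmidt~\cite{HS} point out, no such result is available for general
discrete groups. Where it applies, that argument also excludes finite normal subgroups in deficiency one, about which
Theorem~\ref{t:normal} says nothing.
\end{rem}

\end{document}
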